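\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,noend]{algorithm2e}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\gp}{\gamma_{\rm P}}
\newcommand{\gpk}{\gamma_{{\rm P},k}}

\title{Power domination in graphs of minimum degree at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Power domination is a model for the placement of measurement devices in an electrical network.
A set of vertices monitors itself and its neighbors, after which any monitored vertex with only one non-monitored neighbor monitors that neighbor too.
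Every connected graph of order $n\ge 3$ can be monitored by $\frac n3$ vertices, and $\frac n4$ vertices are known to suffice in a few special classes, notably cubic graphs other than $K_{3,3}$ and maximal planar graphs.
In this paper, we show that the constant $\frac14$ depends on neither regularity nor planarity.
Every connected graph with minimum degree at least three has a power dominating set of size at most $\frac{n+q+2}{4}$, where $q$ is the maximum number of disjoint copies of $K_{3,4}$ that it contains.
The bound is tight.
It implies that the best constant for graphs of minimum degree at least three is $\frac27$, and that it is $\frac14$ for the planar ones.
We prove the corresponding tight bound for $k$-power domination for every $k\ge1$.
\end{abstract}

\section{Introduction}

To know the state of an electrical network, one places Phasor Measurement Units at some of its nodes (\cite{baldwin}).
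Each unit reads the state of the nearby components, and electrical laws allow one to deduce the state of others.
The question of how few units are needed was turned into a graph problem, \emph{power domination}, by \cite{haynes}.
We study how the answer depends on the order of the graph when all degrees are at least three.
We start with some definitions.

\smallskip
Graphs are finite, simple and undirected.
Let $G=(V,E)$ be a graph of order $n$.
We write $N(v)$ for the set of neighbors of a vertex $v$, and we set $N[v]=N(v)\cup\{v\}$ and $N[S]=\bigcup_{v\in S}N[v]$ for $S\subseteq V$.
The vertices of $N[S]$ are \emph{dominated} by $S$.

We use the general propagation rule of \cite{chang}.
Fix an integer $k\ge1$.
The \emph{closure} $\cl(Y)$ of a set $Y\subseteq V$ is obtained from $Y$ by repeating the following step as long as it adds something: take a vertex of the current set with at most $k$ neighbors outside it, and add these neighbors.
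The set of vertices \emph{monitored} by $S$ is $M(S)=\cl(N[S])$.
If $M(S)=V$, then $S$ is a \emph{$k$-power dominating set}, and $\gpk(G)$ denotes the smallest size of such a set.
The case $k=1$ is power domination, in the form given by \cite{brueni}, and we then write $\gp(G)$.

\medskip
Computing $\gp(G)$ is NP-hard (\cite{haynes}), even for planar graphs (\cite{guo}), and much work has gone into upper bounds in terms of $n$.
A connected graph satisfies $\gp(G)\le\frac n3$ if $n\geq 3$ (\cite{zhao}), and more generally $\gpk(G)\le\frac n{k+2}$ if $n\ge k+2$ (\cite{chang}).
The examples showing that these bounds are tight have many vertices of degree at most $k+1$.
It is thus natural to ask what happens when the minimum degree is at least $k+2$.
For classical domination, the analogous question led from the bound $\frac n2$ of \cite{ore} to the bounds of \cite{mccuaig} and \cite{reed} for minimum degree two and three.

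For power domination, the answers that we know of require more structure.
The bound $\frac n4$ was proved for claw-free cubic graphs by \cite{zhao}.
\cite{regular} extended it to connected cubic graphs other than $K_{3,3}$, and showed that $\gpk(G)\le\frac{n}{k+3}$ for connected $(k+2)$-regular graphs other than $K_{k+2,k+2}$.
\cite{planar} proved $\gp(G)\le\frac{n-2}4$ for maximal planar graphs of order $n\ge6$, by a different argument that relies on the embedding.
Regular graphs of larger degree, in particular claw-free ones, were studied by \cite{lu} and by \cite{chen19,chen26}.

\medskip
Let $q_k(G)$ be the maximum number of vertex-disjoint subgraphs of $G$, not necessarily induced, that are isomorphic to $K_{k+2,k+3}$.
Our main result needs no assumption beyond connectivity and the minimum degree.

\begin{theorem}\label{th:main}
Let $k\ge1$. If $G$ is a connected graph of order $n$ with minimum degree at least $k+2$, then
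\[
\gpk(G)\le\frac{n+q_k(G)+2}{k+3}.
\]
\end{theorem}

Equality holds for $K_{k+2,k+2}$.
To build large tight examples, call a nonempty set $F\subseteq V$ a \emph{fort} if every vertex outside $F$ has either no neighbor or at least $k+1$ neighbors in $F$ (see \cite{fast} for $k=1$, and \cite{chen19}).
Propagation cannot enter a fort, so every $k$-power dominating set meets $N[F]$.
Take $\alpha$ copies of $K_{k+3}$ and $\beta$ copies of $K_{k+2,k+3}$.
Choose one vertex in each copy, on the larger side for the bipartite ones, and join the chosen vertices by a path.
Any $k+1$ non-chosen vertices of a copy of $K_{k+3}$ form a fort, and so do any $k+1$ non-chosen vertices on one side of a copy of $K_{k+2,k+3}$.
A $k$-power dominating set therefore meets every copy.
It has two vertices in each bipartite copy, since a single vertex leaves a fort on its own side undominated.
The resulting graph has $q_k(G)=\beta$ and
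\[
\gpk(G)\ge\alpha+2\beta=\frac{n+q_k(G)}{k+3}.
\]
So the integer part of the bound in Theorem~\ref{th:main} is attained for all $\alpha$ and $\beta$.
When $k=1$ and $\beta=0$, the graph is planar.
Since $q_k(G)\le\frac{n}{2k+5}$ always holds, we obtain the following.

\begin{corollary}\label{cor:main}
Let $G$ be a connected graph of order $n$ with minimum degree at least $k+2$. Then
$\gpk(G)\le\frac{2n}{2k+5}+\frac2{k+3}$.
If $G$ has no subgraph $K_{k+2,k+3}$, then $\gpk(G)\le\frac{n+2}{k+3}$.
In particular, connected graphs with minimum degree at least three satisfy $\gp(G)\le\frac{2n}7+\frac12$, and the planar ones satisfy $\gp(G)\le\frac{n+2}4$.
In each of these four bounds, the coefficient of $n$ is best possible.
\end{corollary}

Neither planar graphs nor $(k+2)$-regular graphs contain $K_{k+2,k+3}$.
Thus, up to the additive constant, the theorems of \cite{regular} and \cite{planar} are both special cases of Theorem~\ref{th:main}.
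Within these two classes their bounds remain slightly better than ours, and we do not settle the question of \cite{planar} on the best constant for maximal planar graphs.

The proof starts from a carefully chosen minimum $k$-power dominating set $S$.
In Section~\ref{sec:stars}, we attach to the vertices of $S$ disjoint stars of order at least $k+2$.
In Section~\ref{sec:construction}, we build a second $k$-power dominating set, which contains all the vertices outside the stars and has size at most $n-(k+2)|S|+q_k(G)+2$.
Comparing it with $S$ gives the theorem, in the same way as Ore's bound follows from comparing a minimal dominating set with its complement.
The construction uses one structural lemma, whose proof is postponed to Section~\ref{sec:proof}.

\section{Identifying stars in a minimum set}\label{sec:stars}

From now on, $G$ satisfies the assumptions of Theorem~\ref{th:main}.
As $n\ge k+3$, we may assume that $\gpk(G)\ge2$.
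Closure is monotone and idempotent, and we repeatedly use the following consequence of its definition.

\begin{obs}\label{obs:closure}
A vertex of $\cl(Y)$ has either no neighbor or at least $k+1$ neighbors outside $\cl(Y)$.
\end{obs}

Let $d$ be the smallest distance between two distinct vertices that lie in a common minimum $k$-power dominating set, and let $(v_1,\dots,v_{d+1})$ be a shortest path between two such vertices.
Extend this path to an ordering $v_1<v_2<\dots<v_n$ of $V$ in which every vertex $v\ne v_1$ has an earlier neighbor, denoted $\pi(v)$.
Let $S$ be the lexicographically first minimum $k$-power dominating set.
This means that for any other such set $S'$, the first vertex of the symmetric difference of $S$ and $S'$ belongs to $S$.
Then $S$ contains $v_1$ and one of $v_2,\dots,v_{d+1}$, which must be $v_{d+1}$ by the choice of $d$.
We call the vertices of $S$ \emph{centers}, and we call $r=v_1$ the \emph{root}.

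\begin{lemma}\label{lem:exchange}
Let $T$ be a nonempty subset of $S\setminus\{r\}$ with first vertex $s$, and let $T'\subseteq V$ satisfy $|T'|<|T|$.
Then $(S\setminus T)\cup T'\cup\{\pi(s)\}$ is not a $k$-power dominating set.
\end{lemma}

\begin{proof}
Otherwise, this set is minimum, which forces $\pi(s)\notin S\setminus T$.
It then contains all the centers before $s$, together with the additional vertex $\pi(s)<s$.
This contradicts the choice of $S$.
\end{proof}

Let $R=V\setminus N[S]$.
The set of \emph{essential neighbors} of a center $s$ is
\[
E_s=N(s)\setminus M(S\setminus\{s\}).
\]
Statement (ii) below is a variant of the known fact that some minimum $k$-power dominating set has $k+1$ external private neighbors at each of its vertices (see \cite{ferrero}).

\begin{lemma}\label{lem:essential}
The following statements hold for every center $s$.
\begin{enumerate}
\item[(i)] A vertex of $E_s$ is not a center, and is adjacent to no center other than $s$.
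\item[(ii)] $|E_s|\ge k+1$.
\item[(iii)] If $x\in E_s$ has no neighbor in $R$ and has a neighbor in $E_t$, where $t\ne s$, then $x$ has at least $k+1$ neighbors in $E_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This holds because $E_s$ is disjoint from $N[S\setminus\{s\}]$.

(ii) Suppose that $|E_s|\le k$, and let $w$ be any neighbor of $s$.
The set $(S\setminus\{s\})\cup\{w\}$ monitors $s$ and all but at most $k$ of its neighbors.
Hence it monitors $N[S]$, and therefore $V$.
If $s\ne r$, taking $w=\pi(s)$ contradicts Lemma~\ref{lem:exchange}.
If $s=r$, taking $w=v_2$ contradicts the minimality of $|S|$ when $d=1$, and the choice of $d$ when $d\ge2$.

(iii) The vertex $x$ belongs to $M(S\setminus\{t\})$, and the complement of this set is contained in $\{t\}\cup E_t\cup R$.
Since $x$ is adjacent neither to $t$ nor to $R$, Observation~\ref{obs:closure} gives the result.
\end{proof}

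We say that $x\in E_s$ is \emph{tied} if it has no neighbor in $R$ and has a neighbor in $E_t$ for some $t\ne s$.
We say that it is \emph{universal} if it is adjacent to all the other vertices of $E_s$.
For each center $s$, we define a set $Z_s\subseteq E_s$ of \emph{marked} vertices.
If $|E_s|>k+1$, then $Z_s=\emptyset$.
If $|E_s|=k+1$, we also choose a vertex $a_s\in E_s$, as follows.
\begin{itemize}
\item If some vertex of $E_s$ is tied and not universal, let $a_s$ be such a vertex, and let $Z_s=\emptyset$.
\item Otherwise, let $a_s$ be a non-universal vertex if there is one, and any vertex of $E_s$ if not. Let $Z_s=N[a_s]\cap E_s$.
\end{itemize}

\begin{obs}\label{obs:marks}
Suppose that $|E_s|=k+1$.
If $x=a_s$, or if $x\in E_s$ is tied, then $Z_s\subseteq N[x]$.
Moreover, $a_s$ is not universal unless $E_s$ is a clique.
\end{obs}

A set of vertices may be monitored by several centers jointly without being essential for any of them.
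To account for this, we enlarge the sets $E_s$.
For each center $s$, define
\[
C_s=\cl\Big(S\cup\bigcup_{t\in S,\ t<s}N[t]\ \cup\bigcup_{t\in S,\ t>s}Z_t\Big),
\qquad B_s=N(s)\setminus C_s,
\qquad L_s=E_s\cup B_s .
\]
The vertices of $L_s$ are the \emph{leaves} of $s$, and $\{s\}\cup L_s$ is the \emph{star} of $s$.
The set $L_s$ avoids $S$, and it avoids $N[t]$ for every center $t<s$.
Hence the stars are pairwise disjoint.
The next lemma gives a condition under which several centers can be replaced at once.

\begin{lemma}\label{lem:replace}
Let $T$ be a nonempty subset of $S$ with first vertex $s$, and let $S'$ be a set of vertices containing $S\setminus T$.
Consider the following conditions on $Y=M(S')$:
\begin{enumerate}
\item[(a)] $T\subseteq Y$;
\item[(b)] $Z_t\subseteq Y$ for every $t\in T\setminus\{s\}$;
\item[(c)] $|L_t\setminus Y|\le k$ for every $t\in T$.
\end{enumerate}
If (a), (b) and (c) hold, then $S'$ is a $k$-power dominating set.
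If (a) and (b) hold and $|L_s\setminus Y|\le k$, then $N[s]\subseteq Y$.
\end{lemma}

\begin{proof}
We prove that $N[t]\subseteq Y$ for all centers $t$, by induction along the ordering.
This is clear if $t\notin T$, so let $t\in T$.
The set $Y$ contains $S$ by (a), and it contains $N[u]$ for all centers $u<t$ by induction.
It also contains $Z_u$ for all centers $u>t$, by (b) if $u\in T$ and by domination otherwise.
Thus $C_t\subseteq Y$, and the neighbors of $t$ outside $Y$ belong to $B_t$.
By (c) there are at most $k$ of them, so there are none.
We conclude that $N[S]\subseteq Y$, and so $Y=V$.
Stopping the induction at $s$ gives the second statement.
\end{proof}

\section{Constructing a second power dominating set}\label{sec:construction}

Call a vertex \emph{free} if it belongs to no star, and let $W$ be the set of free vertices.
Note that $R\subseteq W$, and that
\begin{equation}\label{eq:count}
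n-(k+2)|S|=|W|+\sum_{t\in S}\big(|L_t|-k-1\big).
\end{equation}
We aim for a $k$-power dominating set of about this size.
So we select all the free vertices, and each center $t$ may pay for $|L_t|-k-1$ further vertices.
A center with exactly $k+1$ leaves can pay for nothing, and its star has to be monitored from outside.
Section~\ref{sec:requests} describes the help that such stars need from other centers.
The set is built in Section~\ref{sec:select}, and Section~\ref{sec:monitor} shows that it monitors $G$.

\subsection{Requests of the weak centers}\label{sec:requests}

A center $s\ne r$ is \emph{weak} if $|L_s|=k+1$, in which case $L_s=E_s$.
A vertex is \emph{enclosed} if it has no free neighbor.
In particular, an enclosed vertex has no neighbor in $R$.

Let $s$ be a weak center, and let $t\ne s$ be any center.
A leaf $x\in L_s$ \emph{makes a request to} $t$ if
\begin{center}
$x$ is enclosed, \quad $Z_s\subseteq N[x]$, \quad and \quad $x$ has at least $k+1$ neighbors in $L_t$.
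\end{center}
We then say that $s$ is a \emph{client} of $t$.

\begin{lemma}\label{lem:requests}
Let $x$ be an enclosed leaf of a weak center $s$.
\begin{enumerate}
\item[(i)] If $x$ has a neighbor in $E_t$, where $t\ne s$, then $x$ makes a request to $t$.
\item[(ii)] If $x=a_s$, or if $L_s$ is a clique, then $x$ makes a request to some center.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vertex $x$ is tied, so this follows from Lemma~\ref{lem:essential}(iii) and Observation~\ref{obs:marks}.

(ii) By (i), we may assume that $x$ has no neighbor in $E_u$ for any $u\ne s$.
Then $x$ is not tied, and under either hypothesis the definition of the marked vertices gives $Z_s=N[x]\cap L_s$.
A neighbor of $x$ outside the star of $s$ is neither free nor a center, so it belongs to $B_u$ for some $u\ne s$.
Such a neighbor exists, because $x$ has degree at least $k+2$.
Let $t$ be the last center other than $s$ such that $x$ has a neighbor in $B_t$.

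The set $C_t$ contains $\{s\}\cup Z_s$, whether $s<t$ or $s>t$.
So it contains $x$ and all the neighbors of $x$ in the star of $s$.
By Observation~\ref{obs:closure}, $x$ has at least $k+1$ neighbors outside $C_t$.
Each of them lies in some $B_u$ with $u\ne s$, and $u\le t$ by the choice of $t$.
Since $B_u\subseteq N[u]\subseteq C_t$ for $u<t$, they all lie in $B_t$.
Hence $x$ makes a request to $t$.
\end{proof}

We now measure the cost of dominating all the vertices that make a request to a given center $t$.
Fix a set $L'_t$ obtained from $L_t$ by removing any $k-1$ vertices.
We define an edge-colored multigraph $H_t$ on $L'_t$, whose colors are the clients of $t$.
For each client $s$ and each $x\in L_s$ that makes a request to $t$, we join every two neighbors of $x$ in $L'_t$ by an edge of color $s$.
Each request creates at least one edge.
A forest in $H_t$ is \emph{rainbow} if its edges have distinct colors.
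Let $m_t$ be the maximum number of edges in a rainbow forest of $H_t$.
Then
\begin{equation}\label{eq:trivial}
m_t\le|L'_t|-1=|L_t|-k .
\end{equation}

We use the following form of the theorem of \cite{rado}, due to \cite{perfect}.
Let $(A_i)_{i\in I}$ be a finite family of subsets of a matroid with rank function $\rk$.
Then the largest size of an independent partial transversal of this family equals the minimum of $|J|+\rk\big(\bigcup_{i\notin J}A_i\big)$ over all $J\subseteq I$.

\begin{lemma}\label{lem:serve}
For every center $t$, there is a set $D_t$ of at most $m_t$ vertices that dominates every vertex making a request to $t$.
\end{lemma}

\begin{proof}
Apply Rado's theorem to the color classes of $H_t$, in the cycle matroid of $H_t$.
It gives a set $J$ of clients such that the spanning subgraph $H'$ formed by the edges whose color is not in $J$ has rank $m_t-|J|$.
Let $D_t$ consist of $J$ and of all but one vertex from each component of $H'$, so that $|D_t|=m_t$.
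Suppose that $x\in L_s$ makes a request to $t$.
If $s\in J$, then $s$ dominates $x$.
Otherwise, two neighbors of $x$ are joined by an edge of $H'$, and one of them is in $D_t$.
\end{proof}

\subsection{Selecting the vertices}\label{sec:select}

We call a center $t\ne r$ \emph{tight} if all of the following hold:
\begin{itemize}
\item $|L_t|=k+2$;
\item $t$ has exactly one client $s$, and $s<t$;
\item every vertex that makes a request to $t$ is adjacent to all the vertices of $L_t$.
\end{itemize}
A tight center $t$ with client $s$ is \emph{exceptional} if $s$ is adjacent to $t$ and every vertex of $L_s$ is adjacent to every vertex of $L_t$.
In this case, the stars of $s$ and $t$ together span a copy of $K_{k+2,k+3}$, with sides $\{t\}\cup L_s$ and $\{s\}\cup L_t$.
Finally, a center is \emph{strong} if it is neither the root, nor weak, nor tight.
The next lemma, proved in Section~\ref{sec:proof}, says in particular that strong centers can pay for the requests that they receive.

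\begin{lemma}\label{lem:key}
The following statements hold.
\begin{enumerate}
\item[(i)] A weak center has no client, and a strong center $t$ satisfies $m_t\le|L_t|-k-2$.
\item[(ii)] A tight center is adjacent to no center other than its client.
\item[(iii)] Distinct exceptional centers have distinct clients.
\end{enumerate}
\end{lemma}

Our second set is described in Algorithm~\ref{alg:D}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{The graph $G$, the set $S$ and its stars.}
\KwOut{A $k$-power dominating set $D$ of $G$.}
$D\leftarrow W$\;
\ForEach{center $t$ that is strong or is the root}{
  $D\leftarrow D\cup\{t\}\cup D_t$\;
}
\ForEach{tight center $t$}{
  $x_t$: any vertex that makes a request to $t$\;
  $D\leftarrow D\cup\{x_t\}$\;
  \If{$t$ is exceptional}{$D\leftarrow D\cup\{t\}$\;}
}
Return $D$\;
\caption{Building the second set}\label{alg:D}
\end{algorithm}

\begin{lemma}\label{lem:size}
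The output of Algorithm~\ref{alg:D} satisfies $|D|\le n-(k+2)|S|+q_k(G)+2$.
\end{lemma}

\begin{proof}
We compare the number of vertices added for each center $t$ with the term $|L_t|-k-1$ of~\eqref{eq:count}.
For a weak center, both are zero.
For a strong center, we add at most $1+m_t\le|L_t|-k-1$ vertices, by Lemma~\ref{lem:key}(i).
For the root, we add at most $1+m_r\le(|L_r|-k-1)+2$ vertices, by~\eqref{eq:trivial}.
For a tight center, we add $1=|L_t|-k-1$ vertex, and one more if it is exceptional.
By Lemma~\ref{lem:key}(iii), the exceptional centers give disjoint copies of $K_{k+2,k+3}$, so there are at most $q_k(G)$ of them.
\end{proof}

\subsection{Monitoring the remaining vertices}\label{sec:monitor}

\begin{lemma}\label{lem:monitor}
The output $D$ of Algorithm~\ref{alg:D} is a $k$-power dominating set of $G$.
\end{lemma}

\begin{proof}
Let $F=V\setminus M(D)$, and suppose that $F\neq\emptyset$.
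By Observation~\ref{obs:closure}, a vertex outside $F$ has either no neighbor or at least $k+1$ neighbors in $F$.

Since $W\subseteq D$, every vertex of $F$ is enclosed and belongs to a star.
The set $D$ dominates the stars of the root, of the strong centers and of the exceptional centers.
It also dominates the leaves of each tight center $t$, through $x_t$.
So every vertex of $F$ is a weak center, a leaf of a weak center, or a tight center that is not exceptional.

Weak centers receive no requests, and a vertex that makes a request to the root or to a strong center $t$ is dominated by $D_t$.
Thus a vertex of $F$ can make requests only to tight centers.
With Lemma~\ref{lem:requests}(i), we obtain the following property.

\smallskip
\noindent\textbf{Property $(*)$.}
\emph{If a leaf $y\in F$ of a weak center $s$ has a neighbor in $E_t$, where $t\ne s$, then $t$ is tight, $s$ is its client, and $y$ is adjacent to all the vertices of $L_t$.}

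\medskip
\noindent\textbf{Claim 1.} If $s$ is a weak center, then $s\notin F$ and $|L_s\cap F|\le k$.

\smallskip
\noindent\textit{Proof.}
If $s$ is the client of a tight center $t$, then $x_t\in L_s\cap D$ and the claim is clear.
Otherwise, no vertex of $L_s\cap F$ makes a request.
By Lemma~\ref{lem:requests}(ii), we have $a_s\notin F$, and moreover $L_s\cap F=\emptyset$ if $L_s$ is a clique.
If $L_s$ is not a clique, then $a_s$ is not universal.
In both cases, $a_s$ has at most $k-1$ neighbors in $L_s\cap F$.
It is adjacent to no center other than $s$.
Since $a_s\in E_s$ and $s$ is not tight, Property~$(*)$ shows that $a_s$ has no neighbor in $F$ among the leaves of the other weak centers.
So $a_s$ has at most $k$ neighbors in $F$, and hence none.
In particular, $s\notin F$. \hfill$(\square)$

\medskip
\noindent\textbf{Claim 2.} If a weak center $s$ has a leaf in $F$, then $s$ is adjacent to a tight center that belongs to $F$.

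\smallskip
\noindent\textit{Proof.}
By Claim~1, $s$ is outside $F$, so it has at least $k+1$ neighbors in $F$, of which at most $k$ are in $L_s$.
Any other neighbor in $F$ is not a weak center by Claim~1, and is not a leaf of another weak center by Lemma~\ref{lem:essential}(i).
It is therefore a tight center. \hfill$(\square)$

\medskip
\noindent\textbf{Claim 3.} If $t\in F$ is a tight center with client $s$, then $L_s$ meets $F$, and every vertex of $L_s$ is adjacent to every vertex of $L_t$.

\smallskip
\noindent\textit{Proof.}
Take $p\in E_t$.
This vertex is outside $F$ and adjacent to $t$, so it has at least $k$ other neighbors in $F$.
These are not centers, so they are leaves of weak centers.
By Property~$(*)$, they belong to $L_s$ and are adjacent to all of $L_t$.
As $x_t\notin F$, they are exactly the $k$ vertices of $L_s\setminus\{x_t\}$.
Finally, $x_t$ is also adjacent to all of $L_t$. \hfill$(\square)$

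\medskip
By Claims~1 and~3, some weak center $s$ has a leaf in $F$.
By Claim~2, $s$ is adjacent to a tight center $t\in F$, and by Lemma~\ref{lem:key}(ii), $s$ is the client of $t$.
Claim~3 now shows that $t$ is exceptional.
But then $t\in D$, a contradiction.
\end{proof}

Since $S$ is minimum, Lemmas~\ref{lem:size} and~\ref{lem:monitor} give
\[
|S|\le|D|\le n-(k+2)|S|+q_k(G)+2,
\]
which is Theorem~\ref{th:main}.

The same proof applies to graphs with small degrees, at the price of a second kind of obstruction.
Say that a subgraph $K_{1,k+1}$ of $G$ is \emph{closed} if one of its $k+1$ leaves has no neighbor in $G$ outside the vertex set of this subgraph.
Let $q^*_k(G)$ be the maximum number of vertex-disjoint subgraphs of $G$, each of which is a $K_{k+2,k+3}$ or a closed $K_{1,k+1}$.

\begin{corollary}\label{cor:all}
Every connected graph $G$ of order $n\ge k+1$ satisfies $\gpk(G)\le\frac{n+q^*_k(G)+2}{k+3}$.
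\end{corollary}

\begin{proof}
The case $\gpk(G)=1$ is clear.
Apart from this case, the minimum degree is used only in Lemma~\ref{lem:requests}(ii), to find a neighbor of $x$ outside its star.
So that statement remains true for weak centers whose star is not closed.
Add the other weak centers to $D$.
Claim~1 is trivial for them, and the rest of the proof of Lemma~\ref{lem:monitor} is unchanged.
None of them is the client of an exceptional center, so their stars are disjoint from the copies of $K_{k+2,k+3}$ counted in Lemma~\ref{lem:size}.
\end{proof}

As $q^*_k(G)\le\frac n{k+2}$, this also contains the general bound $\frac{n}{k+2}$ of \cite{chang}, again up to an additive constant.
It remains to prove Lemma~\ref{lem:key}.

\section{Bounding the requests}\label{sec:proof}

The idea is that a client can be moved to a leaf that makes a request, where it dominates several leaves of another center.
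If too many such moves are available, then one center can be saved, contrary to Lemma~\ref{lem:exchange}.
We first record why these moves are harmless for the clients.

\begin{obs}\label{obs:move}
Suppose that $x\in L_s$ makes a request and that $x\in S'$.
Then $M(S')$ contains $s$, the set $Z_s$, and all but at most $k$ vertices of $L_s$.
\end{obs}

Indeed, $N[x]$ contains $s$, $Z_s$ and $x$, and $|L_s|=k+1$.

\begin{lemma}\label{lem:tight}
Let $t\ne r$ be a center with at least one client.
If $m_t\ge|L_t|-k-1$, then $t$ is tight.
\end{lemma}

\begin{proof}
Let $m=m_t$, so that $m\ge1$.
Take a rainbow forest of $H_t$ with $m$ edges.
Let $s_1,\dots,s_m$ be their colors, and let $x_i\in L_{s_i}$ be a vertex whose request created the edge of color $s_i$.
The edges of the forest cover at least $m+1\ge|L_t|-k$ vertices of $L_t$, each of which is adjacent to some $x_i$.
Let $T=\{t,s_1,\dots,s_m\}$, and note that $r\notin T$.

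\medskip
\noindent\textbf{Claim 1.} The first vertex of $T$ is not $t$.

\smallskip
\noindent\textit{Proof.}
Otherwise, consider $(S\setminus T)\cup\{x_1,\dots,x_m\}\cup\{\pi(t)\}$.
This set dominates $t$ and all but at most $k$ vertices of $L_t$.
By Observation~\ref{obs:move}, it satisfies the three conditions of Lemma~\ref{lem:replace}.
So it is a $k$-power dominating set, contradicting Lemma~\ref{lem:exchange}. \hfill$(\square)$

\medskip
We may thus assume that $s_1$ is the first vertex of $T$.
Let $X$ be the set of vertices of $L_t$ that are adjacent to at least one of $x_2,\dots,x_m$.
By Lemma~\ref{lem:essential}(iii), when $|E_t|=k+1$, each $x_i$ is adjacent to all of $E_t$ or to none of it.
We choose a neighbor $p$ of $x_1$ in $L_t$ as follows.
If $|E_t|=k+1$, $X\cap E_t=\emptyset$ and $x_1$ has a neighbor in $E_t$, we take $p=a_t$.
Otherwise, we take $p$ outside $X$ if this is possible, and arbitrarily if not.
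In all cases, $p\notin X$ unless $N(x_1)\cap L_t\subseteq X$.
Set
\[
S'=(S\setminus T)\cup\{p,x_2,\dots,x_m\}\cup\{\pi(s_1)\}
\qquad\text{and}\qquad Y=M(S').
\]

\medskip
\noindent\textbf{Claim 2.} We have $N[s_1]\subseteq Y$ and $|L_t\setminus Y|>k$.

\smallskip
\noindent\textit{Proof.}
We check the conditions of Lemma~\ref{lem:replace}.
Observation~\ref{obs:move} takes care of $s_2,\dots,s_m$.
The center $s_1$ is dominated by $\pi(s_1)$.
Its leaf $x_1$ is dominated by $p$, so $|L_{s_1}\setminus Y|\le k$.
The center $t$ is also dominated by $p$.

We next show that $Z_t\subseteq Y$.
We may assume that $|E_t|=k+1$.
The forest misses at most $k$ vertices of $L_t$, so some $x_i$ has a neighbor in $E_t$.
If this happens for some $i\ge2$, then $E_t\subseteq X\subseteq Y$.
Otherwise $p=a_t$, and $Z_t\subseteq N[p]$ by Observation~\ref{obs:marks}.

Thus (a) and (b) hold, and (c) holds for every vertex of $T$ except possibly $t$.
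The second statement of Lemma~\ref{lem:replace} gives $N[s_1]\subseteq Y$.
By Lemma~\ref{lem:exchange}, $S'$ is not a $k$-power dominating set, so (c) fails for $t$. \hfill$(\square)$

\medskip
\noindent\textbf{Claim 3.} We have $m=1$ and $|L_t|=k+2$.

\smallskip
\noindent\textit{Proof.}
Suppose that $m\ge2$.
The set $X$ contains the ends of $m-1\ge1$ edges of the forest, so $|X|\ge m$.
If $p\notin X$, then $|X\cup\{p\}|\ge m+1$.
If $p\in X$, then $X$ contains the ends of all the edges of the forest, and $|X|\ge m+1$.
In both cases $Y$ contains at least $m+1\ge|L_t|-k$ vertices of $L_t$, contradicting Claim~2.
So $m=1$, and $|L_t|\le k+2$ by assumption.
Since $p\in L_t\cap Y$, Claim~2 gives $|L_t|\ge k+2$. \hfill$(\square)$

\medskip
As $m=1$, any single edge of $H_t$ is a maximum rainbow forest.
So everything above applies with $x_1$ equal to an arbitrary vertex that makes a request to $t$.
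In particular, every client of $t$ comes before $t$, by Claim~1.

Suppose that $x_1$ is not adjacent to all of $L_t$.
It then has exactly $k+1$ neighbors in $L_t$, one of which is $p$.
Since $x_1$ is enclosed, each of its other neighbors is $s_1$, a leaf of $s_1$, or a leaf of a center outside $T$.
All these vertices are in $Y$, by Claim~2 and because $S\setminus T\subseteq S'$.
So $x_1\in Y$ has at most $k$ neighbors outside $Y$, and hence none.
This gives $|L_t\setminus Y|\le1$, contradicting Claim~2.

Therefore, every vertex that makes a request to $t$ is adjacent to all of $L_t$.
Each client then gives a triangle of its own color on the three vertices of $L'_t$.
Two clients would give a rainbow forest with two edges, so the client is unique and $t$ is tight.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
(i) A weak center with a client would satisfy $m_t\ge 1>|L_t|-k-1$, and so it would be tight by Lemma~\ref{lem:tight}.
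This is impossible, as it has only $k+1$ leaves.
For a strong center, the inequality follows from Lemma~\ref{lem:tight} if it has a client, and from $m_t=0$ and $|L_t|\ge k+2$ otherwise.

(ii) Let $t$ be a tight center with client $s$, and let $x\in L_s$ make a request to $t$.
Suppose that $t$ is adjacent to a center other than $s$.
Then $(S\setminus\{s,t\})\cup\{x\}$ dominates $t$ and all of $L_t$.
By Observation~\ref{obs:move} and Lemma~\ref{lem:replace}, it is a $k$-power dominating set, and it is smaller than $S$.

(iii) Suppose that $s$ is the client of two exceptional centers $t$ and $t'$, and take $x\in L_s$.
In the set $(S\setminus\{t,t'\})\cup\{x\}$, the vertex $s$ dominates $t$ and $t'$, and the vertex $x$ dominates $L_t\cup L_{t'}$.
By Lemma~\ref{lem:replace}, this is again a $k$-power dominating set smaller than $S$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

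\begin{thebibliography}{99}

\bibitem[Baldwin et~al.(1993)]{baldwin}
T.~L. Baldwin, L.~Mili, M.~B. Boisen, and R.~Adapa.
Power system observability with minimal phasor measurement placement.
\emph{IEEE Trans. Power Syst.}, 8:707--715, 1993.

\bibitem[Brueni and Heath(2005)]{brueni}
D.~J. Brueni and L.~S. Heath.
The PMU placement problem.
\emph{SIAM J. Discrete Math.}, 19:744--761, 2005.

\bibitem[Chang et~al.(2012)]{chang}
G.~J. Chang, P.~Dorbec, M.~Montassier, and A.~Raspaud.
Generalized power domination of graphs.
\emph{Discrete Appl. Math.}, 160:1691--1698, 2012.

\bibitem[Chen et~al.(2019)]{chen19}
H.~Chen, C.~Lu, and Q.~Ye.
Generalized power domination in claw-free regular graphs.
arXiv:1905.11655, 2019.

\bibitem[Chen et~al.(2026)]{chen26}
H.~Chen, C.~Lu, and Q.~Ye.
Tight bounds for generalized power domination in regular graphs.
arXiv:2608.13954, 2026.

\bibitem[Dorbec et~al.(2013)]{regular}
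P.~Dorbec, M.~A. Henning, C.~L\"owenstein, M.~Montassier, and A.~Raspaud.
Generalized power domination in regular graphs.
\emph{SIAM J. Discrete Math.}, 27:1559--1574, 2013.

\bibitem[Dorbec et~al.(2019)]{planar}
P.~Dorbec, A.~Gonz\'alez, and C.~Pennarun.
Power domination in maximal planar graphs.
\emph{Discrete Math. Theor. Comput. Sci.}, 21(4):\#18, 2019.

\bibitem[Fast and Hicks(2018)]{fast}
C.~C. Fast and I.~V. Hicks.
Effects of vertex degrees on the zero-forcing number and propagation time of a graph.
\emph{Discrete Appl. Math.}, 250:215--226, 2018.

\bibitem[Ferrero et~al.(2018)]{ferrero}
D.~Ferrero, L.~Hogben, F.~H.~J. Kenter, and M.~Young.
The relationship between $k$-forcing and $k$-power domination.
\emph{Discrete Math.}, 341:1789--1797, 2018.

\bibitem[Guo et~al.(2008)]{guo}
J.~Guo, R.~Niedermeier, and D.~Raible.
Improved algorithms and complexity results for power domination in graphs.
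\emph{Algorithmica}, 52:177--202, 2008.

\bibitem[Haynes et~al.(2002)]{haynes}
T.~W. Haynes, S.~M. Hedetniemi, S.~T. Hedetniemi, and M.~A. Henning.
Domination in graphs applied to electric power networks.
\emph{SIAM J. Discrete Math.}, 15:519--529, 2002.

\bibitem[Lu et~al.(2018)]{lu}
C.~Lu, R.~Mao, and B.~Wang.
Power domination in regular claw-free graphs.
arXiv:1808.02613, 2018.

\bibitem[McCuaig and Shepherd(1989)]{mccuaig}
W.~McCuaig and B.~Shepherd.
Domination in graphs with minimum degree two.
\emph{J. Graph Theory}, 13:749--762, 1989.

\bibitem[Ore(1962)]{ore}
O.~Ore.
\emph{Theory of Graphs}.
American Mathematical Society, 1962.

\bibitem[Perfect(1969)]{perfect}
H.~Perfect.
A generalization of Rado's theorem on independent transversals.
\emph{Proc. Cambridge Philos. Soc.}, 66:513--515, 1969.

\bibitem[Rado(1942)]{rado}
R.~Rado.
A theorem on independence relations.
\emph{Quart. J. Math.}, 13:83--89, 1942.

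\bibitem[Reed(1996)]{reed}
B.~Reed.
Paths, stars and the number three.
\emph{Combin. Probab. Comput.}, 5:277--295, 1996.

\bibitem[Zhao et~al.(2006)]{zhao}
M.~Zhao, L.~Kang, and G.~J. Chang.
Power domination in graphs.
\emph{Discrete Math.}, 306:1812--1816, 2006.

\end{thebibliography}

\end{document}
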